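\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ILP}{ILP}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{Integer Linear Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

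\begin{abstract}
An \emph{integer linear constraint satisfaction problem} asks whether a system of linear inequalities has an integer solution, where the coefficient vectors come from a fixed finite set and the right-hand sides are arbitrary. We prove that every such problem is in P or NP-complete, and that this remains true when equations are allowed as well. For inequalities the border is explicit, and it depends on the multiplicative relations between the coefficients. One of the four tractable classes uses the recent polynomial-time algorithm for mean-payoff games, and contains a problem that is equivalent to these games.
\end{abstract}

\tableofcontents

\section{Introduction}
\begin{flushright}
\emph{``Die Mathematik ist die K\"onigin der Wissenschaften\\ und die Arithmetik die K\"onigin der Mathematik.''}\footnote{\emph{``Mathematics is the queen of the sciences, and arithmetic the queen of mathematics.''} Attributed to Gauss by Sartorius von Waltershausen, \emph{Gauss zum Ged\"achtniss}, 1856.} Carl Friedrich Gauss
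\end{flushright}

In a \emph{constraint satisfaction problem} (CSP) one has to decide whether finitely many variables can be given values that meet a list of constraints. The complexity of this task depends on the \emph{constraint language}, that is, on the kinds of constraints that may be used. Over finite domains the dependence is understood: Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} proved that every language gives a problem that is in P or NP-complete.

Over the integers, the central example is the feasibility problem of integer programming. It is NP-complete, and one would like to know which restrictions on the inequalities make it tractable. Jonsson and L\"o\"ow~\cite{JL} proposed to approach this question by classifying constraint languages that are definable in Presburger arithmetic. Two large classes of such languages have been classified since. Bodirsky, Martin, and Mottet~\cite{BMM} treated the languages definable in $(\Z;<)$; their proof has been corrected and simplified by Pieper~\cite{Pieper}. Bodirsky, Martin, Mamino, and Mottet~\cite{BMMM} treated the languages that are definable in $(\Z;+,1)$ and contain addition. The first class has order but no coefficients, and the second has coefficients but no order. An inequality such as $2x\geq 3y+1$ belongs to neither.

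The optimization literature provides individual results on such inequalities. Feasibility is in P when each inequality has two variables and coefficients $\pm1$~\cite{JMSY}, and for Horn systems with coefficients $\pm 1$~\cite{CS}. Certain sets defined by a chain of divisible coefficients are tractable too~\cite{CDW,DJK}. Systems with two variables per inequality and arbitrary coefficients can be solved in time polynomial in the ranges of the variables~\cite{HN,BYR}, but are NP-complete~\cite{Lagarias}. Kimura and Makino~\cite{KM} classified integer linear systems by their sign patterns and separated the pseudo-polynomial from the strongly NP-hard cases. In their setting the coefficients grow with the instance, so their theorem leaves open the complexity of a fixed family of Horn or two-variable inequalities. We are not aware of an earlier classification that takes the values of the coefficients into account.

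In this article we determine the complexity of integer feasibility for \emph{every} finite set of coefficient vectors. There are four tractable classes, and all other cases are NP-complete. For example, systems with two variables per inequality and coefficients $\pm1,\pm2$ can be solved in polynomial time, whereas the inequalities $2x-3y\geq b$ and $3x-2y\geq b$ give an NP-complete problem. The algorithms allow right-hand sides in binary, and the hardness proofs only need them in unary. In particular, we obtain a dichotomy for all expansions of $(\Z;\suc,0)$ by finitely many linear inequalities. Constants, addition, and binary encodings are the three directions proposed at the end of~\cite{BMM}, and our theorem treats them together for languages of linear inequalities.

The border has a different nature from the one in~\cite{BMM}. There, a language preserved by the maximum operation is tractable. Here, both examples with a ratio of $3/2$ above are preserved by maximum and by minimum, and still they are hard. What matters is how rounding errors behave along cycles of inequalities. We control these errors with Baker's theory of linear forms in logarithms in one tractable class, and with a reduction to mean-payoff games in another. For the latter class, and only there, we use the polynomial-time algorithm for mean-payoff games from the recent preprint~\cite{MPG}. We show that the use of such an algorithm cannot be avoided.

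Section~\ref{sect:prelims} defines the problems, and Section~\ref{sect:least} introduces the least solutions that all our algorithms compute. The classification is stated in Section~\ref{sect:results}. Section~\ref{sect:def} shows that inequalities can be composed without any rounding error, which is the basis of the hardness proofs. Section~\ref{sect:algs} contains the algorithms, Section~\ref{sect:class} completes the proof, and Section~\ref{sect:open} lists open problems.

\section{Integer Linear CSPs}\label{sect:prelims}

A \emph{row} is a nonempty tuple $\mathbf a=(a_1,\dots,a_k)$ of nonzero integers. An \emph{$\mathbf a$-inequality} is a formula
\[a_1y_1+\dots+a_ky_k\geq b,\]
where $b\in\Z$ and $y_1,\dots,y_k$ are variables, not necessarily distinct. A \emph{bound} is a formula $x\geq c$ or $x\leq c$ with $c\in\Z$.

\begin{definition}[$\ILP(\A)$]
Let $\A$ be a finite set of rows. Then $\ILP(\A)$ is the following problem.\\
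{\bf Input:} Finitely many bounds and $\mathbf a$-inequalities with $\mathbf a\in\A$, all numbers written in binary.\\
{\bf Question:} Is there a solution in the integers?
\end{definition}

We speak of \emph{unary $\ILP(\A)$} when the numbers are written in unary. If $\E$ is a second finite set of rows, then $\ILP(\A,\E)$ additionally allows equations $e_1y_1+\dots+e_ky_k=b$ with $\mathbf e\in\E$ and $b\in\Z$. We write $-\A$ for $\{-\mathbf a:\mathbf a\in\A\}$. Negating all variables shows that $\ILP(\A)$ and $\ILP(-\A)$ are the same problem.

\begin{example}
For $\A=\{(1,-1)\}$ we obtain systems of difference constraints $x\geq y+b$. For $\A=\{(1,1,-1),(-1,-1,1)\}$ we can express $x+y=z$, and obtain integer programming in general.
\end{example}

A \emph{box} is a set $\{x:\ell\leq x\leq u\}$ with integer vectors $\ell\leq u$. We use without further reference that linear programs and systems of linear Diophantine equations can be solved in polynomial time~\cite{Schrijver}. The following fact can also be found in~\cite{Schrijver}.

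\begin{proposition}\label{prop:NP}
Given a system of linear inequalities in $n$ variables, one can compute in polynomial time an integer $B$ such that the system has an integer solution if and only if it has one in $[-B,B]^n$. In particular, $\ILP(\A,\E)$ is in NP.
\end{proposition}

\section{The Least-Solution Approach}\label{sect:least}

A set of rows $\A$ is \emph{Horn} if none of its rows has two positive entries. An inequality of length at least two is then of one of two kinds. Either all its coefficients are negative, and we call it a \emph{test}, or it can be written as a \emph{rule}
\[x\geq g_1y_1+\dots+g_ky_k+\beta,\qquad g_1,\dots,g_k\in\Q_{>0},\ \beta\in\Q .\]
We call $x$ the \emph{head}, $y_1,\dots,y_k$ the \emph{inputs}, and $g_1,\dots,g_k$ the \emph{gains} of the rule. The gains depend only on the row.

The solutions of a set of rules are closed under the componentwise minimum. The \emph{least-solution problem} asks, for a set of rules and a box, for the least integer solution in the box, or for the answer that there is none. We always denote this solution by $x^*$, and the lower corner of the box by $\ell$.

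If $\A$ is Horn, then $\ILP(\A)$ reduces to the least-solution problem for its rules. Indeed, by Proposition~\ref{prop:NP} we may intersect the given bounds with $[-B,B]^n$, and the instance is then satisfiable if and only if $x^*$ exists and passes all tests.

The basic method is \emph{propagation}. Starting from an integer vector $x^0\geq\ell$, we let $x^{t+1}_v$ be the maximum of $x^t_v$ and of the rounded-up right-hand sides, evaluated at $x^t$, of all rules with head $v$. If $x^0\leq x^*$, then $x^t\leq x^*$ for all $t$, and $x^{t+1}=x^t$ only if $x^t=x^*$. In general, propagation needs exponentially many rounds. We write $\one_S$ for the indicator vector of a set $S$ of variables.

\begin{lemma}\label{lem:lower}
Let $x$ be an integer vector with $\ell\leq x\leq x^*$, and let $S$ be a nonempty set of variables such that $x_v<x^*_v$ for all $v\in S$. Then $x^*-\one_S$ violates a rule whose head is in $S$.
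\end{lemma}
\begin{proof}
The vector $x^*-\one_S$ lies in the box and is smaller than $x^*$, so it violates some rule. Lowering only the inputs of a rule cannot violate it.
\end{proof}

Two external results will be needed to speed up propagation. The first is a special case of the lower bound of Baker and W\"ustholz for linear forms in logarithms.

\begin{theorem}[\cite{BW}]\label{thm:baker}
For every finite set $G\subset\Q_{>0}$ there is a $c\in\N$ such that every product $\pi\neq1$ of at most $n$ elements of $G$, repetitions allowed, satisfies $|\ln\pi|>(2n)^{-c}$.
\end{theorem}

The \emph{Max-Atoms problem} asks whether a system of constraints $x\leq\max(y_1+c_1,\dots,y_k+c_k)$, with integers $c_i$ in binary, has an integer solution. It is polynomial-time equivalent to deciding the winner of a mean-payoff game~\cite{MSS,BNR}. The values of mean-payoff games with integer rewards can be computed in deterministic polynomial time by~\cite[Theorem~1]{MPG}, where the first such algorithm is credited to OpenAI. Together, these results give the following.

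\begin{theorem}[\cite{MSS,BNR,MPG}]\label{thm:mpg}
The Max-Atoms problem is in P.
\end{theorem}

\section{Statement of Results}\label{sect:results}

We write $q^\Z$ for $\{q^i:i\in\Z\}$.

\begin{definition}
A finite set $G\subset\Q_{>0}$ is \emph{harmonic} if there is an integer $q\geq2$ with the following property: whenever $g_1\cdots g_r=1$ for some $g_1,\dots,g_r\in G$, not necessarily distinct, then $g_1,\dots,g_r\in q^\Z$.
\end{definition}

For example, $\{2,\frac12,\frac13\}$ and $\{2,3,\frac15\}$ are harmonic, but $\{2,3,\frac16\}$ and $\{\frac32,\frac23\}$ are not. Whether a given element occurs in a product equal to $1$ is a linear feasibility question about the exponents in the prime factorizations, so the property is decidable.

\begin{theorem}\label{thm:main}
Let $\A$ be a finite set of rows. Then $\ILP(\A)$ is in P if $\A$ or $-\A$ satisfies one of the following conditions.
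\begin{enumerate}
\item The set is Horn, and all gains are at least $1$.
\item The set is Horn, and the gains of each rule sum to at most $1$.
\item The set is Horn, each rule has only one input, and the set of gains is harmonic.
\item All rows have length at most two, and there is an integer $q\geq2$ such that $|a_1/a_2|\in q^\Z$ for all rows $(a_1,a_2)$.
\end{enumerate}
Otherwise, $\ILP(\A)$ is NP-complete, and so is unary $\ILP(\A)$.
\end{theorem}

Theorem~\ref{thm:mpg} is used only for condition~2. Without it, our proof shows that these problems reduce to mean-payoff games, and hence lie in $\mathrm{NP}\cap\mathrm{coNP}$. The following table illustrates the theorem.

\begin{center}
\begin{tabular}{ll}
allowed left-hand sides & complexity\\ \hline
$x-y-z$ & in P (condition 1)\\
$2x-y-z$ & in P (condition 2)\\
$3x-2y-2z$ & NP-complete\\
$x-y,\quad x-2y,\quad x-3y,\quad 5x-y$ & in P (condition 3)\\
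$x-y,\quad x-2y,\quad x-3y,\quad 6x-y$ & NP-complete\\
$\pm x\pm y,\quad \pm x\pm 2y,\quad \pm x\pm4y$ & in P (condition 4)\\
$2x-3y,\quad 3x-2y$ & NP-complete
\end{tabular}
\end{center}

For a structure $\Gamma$ with finitely many relations, $\Csp(\Gamma)$ is the satisfiability problem for conjunctions of atomic formulas over $\Gamma$. We write $\suc$ for the relation $y=x+1$.

\begin{corollary}\label{cor:finite}
Let $\Gamma$ be an expansion of $(\Z;\suc,\{0\})$ by finitely many relations, each defined by a linear inequality, and let $\A$ be the set of rows of these inequalities. Then $\Csp(\Gamma)$ is in P if $\A$ or $-\A$ satisfies one of the four conditions, and NP-complete otherwise.
\end{corollary}

\begin{corollary}\label{cor:nobounds}
The restriction of $\ILP(\A)$ to instances without bounds is in P or NP-complete.
\end{corollary}

An equation can be written as two inequalities, but allowing the equation alone is a weaker assumption than allowing the two inequalities. The dichotomy extends to this setting.

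\begin{theorem}\label{thm:eq}
For all finite sets of rows $\A$ and $\E$, the problem $\ILP(\A,\E)$ is in P or NP-complete.
\end{theorem}

\section{Definability of Composed Rules}\label{sect:def}

Fix a finite set of rows $\A$. By a \emph{pp-definition} we mean a definition over $\Z$ by an existentially quantified conjunction of bounds and $\mathbf a$-inequalities with $\mathbf a\in\A$.

\begin{definition}
A linear form $f$ with rational coefficients is \emph{available} if there is a constant $C$ such that, given $\beta\in\Q$, one can compute in polynomial time a pp-definition of $f\geq\beta$ with at most $C$ conjuncts, whose right-hand sides have absolute value at most $C(|\beta|+1)$. A tuple of gains $(g_1,\dots,g_k)$ is \emph{available} if $x-g_1y_1-\dots-g_ky_k$ is available.
\end{definition}

The form of each row of $\A$ is available, because we may round $\beta$ up. Available forms are closed under multiplication by positive rationals, under identifying variables, and under setting a variable to $0$.

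Over the reals, $\exists z\,(s\leq z\leq t)$ is equivalent to $s\leq t$. Over the integers this fails because of rounding. The next lemma repairs the failure by using several shifted copies.

\begin{lemma}\label{lem:elim}
Let $s\in\frac1N\Z$ and $t\in\Q$. Then $s\leq t$ if and only if for every $i\in\{0,\dots,N-1\}$ there is a $z\in\Z$ with
\[s+\tfrac{i-N+1}{N}\;\leq\; z\;\leq\; t+\tfrac iN .\]
Consequently, if $s,t$ are linear forms that do not contain $z$, and $z-s$ and $t-z$ are available, then $t-s$ is available.
\end{lemma}
\begin{proof}
The least integer that satisfies the left inequality is $\lfloor s+i/N\rfloor$. The maximum of $\lfloor s+i/N\rfloor-i/N$ over all $i$ is $s$, which proves the first statement. For the second, let $N$ be a common denominator of the coefficients of $s$, and apply the first statement to $s$ and $t-\beta$.
\end{proof}

\begin{lemma}\label{lem:closure}
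Available tuples of gains are closed under the following operations: deleting an entry; replacing two entries by their sum; and replacing an entry $g$ by $gh_1,\dots,gh_l$, where $(h_1,\dots,h_l)$ is available. In particular, products of available gains are available.
\end{lemma}
\begin{proof}
Set an input to $0$; identify two inputs; and eliminate, by Lemma~\ref{lem:elim}, a variable that is the head of one rule and an input of the other.
\end{proof}

\begin{lemma}\label{lem:power}
Let $g$ be an available gain. For $j\geq1$ and $\beta\in\Q$, the rule $y\geq g^jx+\beta$ has a pp-definition with $2^{O(j)}$ conjuncts and right-hand sides of absolute value $2^{O(j)}(|\beta|+1)$. It can be computed in time polynomial in $2^j$ and the size of $\beta$.
\end{lemma}
\begin{proof}
Let $N$ be the denominator of $g$. By Lemma~\ref{lem:elim}, for $j\geq 2$ the rule is equivalent to
\[\bigwedge_{i=0}^{N-1}\exists z\,\Big(z\geq gx+\tfrac{i-N+1}N\ \wedge\ y\geq g^{j-1}z+\beta-g^{j-1}\tfrac iN\Big).\]
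The claim follows by induction on $j$.
\end{proof}

The last lemma of this section explains the role of the base $q$.

\begin{lemma}\label{lem:group}
Let $U$ be a subgroup of $\Q_{>0}$. Then either $U$ contains $p/q$ for some coprime integers $p>q>1$, or $U\subseteq q^\Z$ for an integer $q\geq2$ that is not a square. In particular, if $G$ is not harmonic, then there are coprime $p>q>1$ such that both $p/q$ and $q/p$ are products of elements of $G$.
\end{lemma}
\begin{proof}
If the first case fails, then every element of $U$ above $1$ is an integer. So $U$ is discrete, and hence trivial or generated by an integer $r\geq2$. Take $q=2$ if $U$ is trivial, and otherwise take square roots of $r$ as long as possible. For the last statement, let $U$ be generated by those elements of $G$ that occur in a product equal to $1$. Every element of $U$ is a product of elements of $G$.
\end{proof}

\section{Tractable Classes}\label{sect:algs}

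We treat the four conditions of Theorem~\ref{thm:main} in turn. Throughout, $n$ is the number of variables.

\subsection{The Expanding Case}

Here the usual Bellman--Ford argument applies.

\begin{proposition}\label{prop:expanding}
The least-solution problem for rules whose gains are all at least $1$ can be solved in polynomial time.
\end{proposition}
\begin{proof}
Propagate for $n$ rounds from $x^0=\ell$. Return $x^n$ if it is a solution in the box, and reject otherwise. The numbers that occur have polynomial length.

Suppose that $x^*$ exists and that $S_t=\{v:x^t_v<x^*_v\}$ is nonempty. By Lemma~\ref{lem:lower}, $x^*-\one_{S_t}$ violates a rule with head $v\in S_t$. No input of this rule is in $S_t$, since otherwise its right-hand side would have dropped by at least $1$. Hence the right-hand side has the same value at $x^t$ and at $x^*-\one_{S_t}$, and this value exceeds $x^*_v-1$. So $x^{t+1}_v=x^*_v$, and $S_{t+1}$ is a proper subset of $S_t$. It follows that $x^n=x^*$.
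\end{proof}

\subsection{The Averaging Case}

We use a cutting-plane method in the style of Kelley~\cite{Kelley}. The cuts are not linear inequalities but Max-Atoms constraints, and this makes the number of rounds polynomial.

\begin{proposition}\label{prop:averaging}
Fix a finite set of gain tuples, each with sum at most $1$. The least-solution problem for rules with these gains can be solved with polynomially many calls to Max-Atoms, and hence in polynomial time.
\end{proposition}
\begin{proof}
Let the box be contained in $[-B,B]^n$, and let $m$ be the number of rules. If the gains of a rule sum to less than $1$, we give it the constant $0$ as a further input, with the missing amount as its gain. Each rule then has the form
\[x_v\geq\phi(y_1,\dots,y_k)=\Big\lceil\sum_i g_iy_i+\beta\Big\rceil,\qquad\sum_ig_i=1 .\]
Let $\gamma>0$ be the least gain and $k_0$ the largest number of inputs; both are constants. The function $\phi$ is monotone, and $\phi(y+c\one)=\phi(y)+c$ for $c\in\Z$. So for all $y,p\in\Z^k$ we have
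\begin{equation}\label{eq:sandwich}
\phi(p)+\min_i(y_i-p_i)\;\leq\;\phi(y)\;\leq\;\phi(p)+\max_i(y_i-p_i).
\end{equation}
In particular, the rule implies the \emph{cut at $p$}, which is the constraint $x_v\geq\phi(p)+\min_i(y_i-p_i)$.

The solutions of a set of cuts are closed under minimum. After negating the variables, cuts are Max-Atoms constraints. Bounds and the constant $0$ can be expressed relative to one extra variable, since Max-Atoms constraints are invariant under translation. Binary search on each variable therefore finds the least solution of a set of cuts in the box.

The algorithm starts with no cuts and repeats the following round. It computes the least solution $x$ of the current cuts in the box, and rejects if there is none. If $x$ satisfies all rules, it returns $x$. Otherwise it adds, for every rule, the cut at the tuple of values that $x$ gives to the inputs.

Suppose that $x^*$ exists. Then $x\leq x^*$ in every round, so a returned vector equals $x^*$. We show that the number of rounds is $O(m\log (2B)+1)$. The algorithm can thus reject once this number is exceeded.

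Consider a round with $x\neq x^*$. Let $\Delta\geq1$ be the largest entry of $x^*-x$, and let $S$ be the set of variables where it is attained. By Lemma~\ref{lem:lower}, $x^*-\one_S$ violates a rule $x_v\geq\phi(y)$ with $v\in S$. We \emph{charge} the round to this rule. Let $p$, $p^*$, and $p^-$ be its input tuples under $x$, $x^*$, and $x^*-\one_S$, and put $e=\phi(p)-x_v$. We write $\osc(d)=\max_id_i-\min_id_i$, and prove three estimates.

First, $\phi(p^-)\geq x^*_v$ and $p\geq p^--(\Delta-1)\one$. Hence $\phi(p)\geq x^*_v-\Delta+1$, that is, $e\geq1$.

Second, put $\delta=p^*-p$. Since $\phi(p^*)\geq\phi(p^-)\geq x^*_v$, we have $\phi(p)>x^*_v-1-\sum_ig_i\delta_i$. All $\delta_i$ are at most $\Delta$, so
\[2e\;\geq\; e+1\;>\;\sum_ig_i(\Delta-\delta_i)\;\geq\;\gamma\osc(p-p^*).\]

Third, let $p'$ be a point at which this rule was cut in an earlier round. Then $x$ satisfies the cut at $p'$, and~\eqref{eq:sandwich} gives $e\leq\osc(p-p')$.

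Together, these estimates yield
\begin{equation}\label{eq:separated}
\osc(p-p')\;\geq\;\max\big(1,\tfrac\gamma2\osc(p-p^*)\big).
\end{equation}
Now $\osc$ is a norm on $\R^k/\R\one$, and $\osc(p-p^*)$ is an integer between $0$ and $2B$. Fix a rule and consider the points $p$ of the rounds charged to it. By~\eqref{eq:separated}, at most one of them has $\osc(p-p^*)=0$. Those with $2^j\leq\osc(p-p^*)<2^{j+1}$ have pairwise distance at least $\gamma2^{j-1}$, so by comparing volumes there are at most $(1+8/\gamma)^{k_0}$ of them. Summing over $j$ and over the rules proves the bound.
\end{proof}

The next proposition shows that every polynomial-time algorithm for this case solves mean-payoff games.

\begin{proposition}
Max-Atoms reduces in polynomial time to $\ILP(\{(2,-1,-1)\})$.
\end{proposition}
\begin{proof}
After introducing auxiliary variables and negating, all constraints have the form $w\geq\min(y+c,z+c')$. A satisfiable instance has a solution that satisfies a system of difference constraints obtained by choosing one term from each minimum. So we may add a box, and choose $k$ of polynomial size such that $|y+c-w|$ and $|z+c'-w|$ are below $2^k$ throughout the box.

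Consider the inequalities $2s_1\geq y+c+w$ and $2s_{i+1}\geq s_i+w$ for $1\le i<k$. The least possible value of $s_k$ is $w+\lceil(y+c-w)/2^k\rceil$. This is $w+1$ if $y+c>w$, and $w$ otherwise. Define $s'_k$ in the same way from $z+c'$. Then $2w\geq s_k+s'_k-1$ can be satisfied if and only if $w\geq\min(y+c,z+c')$.
\end{proof}

\subsection{The Harmonic Case}

We view a rule $x_w\geq gx_v+\beta$ with one input as an \emph{arc} from $v$ to $w$. The \emph{gain} of a cycle is the product of the gains of its arcs. Cycles of gain $1$ will be handled by the following lemma. It is in the spirit of the algorithms for divisible coefficients in~\cite{CDW,DJK}.

\begin{lemma}\label{lem:chain}
Let $q\geq2$, and let numbers $h(v)\in\N$ be given in unary. One can decide in polynomial time whether a system of constraints $X_w\geq X_v+c$, with $c\in\Q$, has a solution with $X_v\in q^{h(v)}\Z$ for all $v$.
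\end{lemma}
\begin{proof}
Choose $v$ with minimal $h(v)$. All variables are multiples of $q^{h(v)}$, so we may round all constants up to such multiples. Reject if some constraint $X_v\geq X_v+c$ has $c>0$. The lower and upper bounds that the other variables impose on $X_v$ are now multiples of $q^{h(v)}$, so Fourier--Motzkin elimination of $X_v$ is exact. Keep only the strongest constraint for each ordered pair of variables, and continue. Apart from the rounding, each elimination at most doubles the largest constant.
\end{proof}

\begin{proposition}\label{prop:cycles}
Suppose that we are given a box, a set of arcs, an integer $q\geq2$, and a rational $0<\eps\leq1$ with the following property.
\begin{itemize}
\item[$(*)$] Every simple cycle whose gain lies between $(1+\eps)^{-2n}$ and $(1+\eps)^{2n}$ has gain $1$, and the gains of all its arcs lie in $q^\Z$.
\end{itemize}
Then the least-solution problem can be solved in time polynomial in the input size and $1/\eps$.
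\end{proposition}
\begin{proof}
We first describe the algorithm. Let $[\ell,u]$ be the current box and let $W=u-\ell$.

\medskip\noindent\emph{Step 1: aligned arcs.}
Call an arc $v\to w$ of gain $g$ \emph{aligned} if $W_v,W_w>0$ and
\[(1+\eps)^{-2}\leq gW_v/W_w\leq(1+\eps)^2 .\]
A \emph{component} is a strongly connected component of the graph of aligned arcs. An aligned arc is \emph{inner} if its ends lie in the same component. Every inner arc lies on a simple cycle of inner arcs, and $(*)$ applies to all such cycles. Hence we can compute polynomially bounded numbers $h(v)\in\N$ such that each inner arc $v\to w$ has gain $q^{h(v)-h(w)}$. In terms of $X_v=q^{h(v)}x_v$, the inner arcs are difference constraints.

\medskip\noindent\emph{Step 2: shortcuts.}
Test by Lemma~\ref{lem:chain} whether the inner arcs have an integer solution, ignoring the box, and reject if not. For $v,w$ in the same component, let $d(v,w)$ be the minimum of $X_w-X_v$ over these solutions. Strong connectivity gives lower and upper bounds of polynomial length on $X_w-X_v$, so $d(v,w)$ can be found by binary search. Note that $d(v,w)$ is a multiple of $q^{\min(h(v),h(w))}$, and that
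\begin{equation}\label{eq:super}
d(a,c)\geq d(a,b)+d(b,c)
\end{equation}
for all $a,b,c$ in one component. Replace the inner arcs by the \emph{shortcuts} $X_w\geq X_v+d(v,w)$, for all $v,w$ in a common component, including $v=w$. This does not change the integer solutions.

\medskip\noindent\emph{Step 3: the real relaxation.}
The real solutions of the new system in the box are closed under minimum and maximum. Reject if there are none. Otherwise compute the least real solution $\lambda$ and the greatest real solution $\mu$ by linear programming. If $(1+\eps)(\mu_v-\lambda_v)<W_v$ for some $v$, replace the box by $[\lceil\lambda\rceil,\lfloor\mu\rfloor]$, reject if it is empty, and return to Step~1 with the original arcs.

\medskip\noindent\emph{Step 4: propagation.}
Propagate in the new system from $x^0=\lceil\lambda\rceil$. Reject as soon as $x^t\leq\mu$ fails, and return $x^t$ as soon as $x^{t+1}=x^t$.

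\medskip
The algorithm is correct, because $\lambda\leq x^*\leq\mu$ whenever $x^*$ exists. Each return to Step~1 divides some positive integer $W_v$ by at least $1+\eps$ and increases none, so there are polynomially many returns. It remains to bound the number of rounds in Step~4.

Suppose that $x^T\neq x^{T-1}$ and $x^T\leq\mu$. If an arc raises a variable in round $t\geq2$, then its input was raised in round $t-1$. Going backwards, we find a walk $v_1\to\dots\to v_T$ such that $v_t$ is raised in round $t$, to the value $z_t:=x^t_{v_t}$, and such that for $t\geq2$ this value is $\lceil gz_{t-1}+\beta\rceil$, where $g,\beta$ belong to the arc $v_{t-1}\to v_t$. The pairs $(v_t,z_t)$ are pairwise distinct.

\medskip\noindent{\bf Claim 1.} The walk does not contain three consecutive shortcuts.

Let $a=v_{t-1}$, $b=v_t$, $c=v_{t+1}$ be joined by two shortcuts of the walk. By the shortcut from $a$ to $c$ and by~\eqref{eq:super},
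\[X_c^t-d(b,c)\;\geq\; X_a^{t-1}+d(a,b).\]
The number $X_b^t$ is the least multiple of $q^{h(b)}$ that is at least the right-hand side. If $h(b)\leq h(a)$, then the right-hand side is such a multiple. If $h(b)\leq h(c)$, then the left-hand side is one. In both cases $X_c^t\geq X_b^t+d(b,c)$, so the shortcut from $b$ does not raise $c$ in round $t+1$, a contradiction. Hence $h(b)>h(a)$ and $h(b)>h(c)$. This cannot hold for two consecutive vertices of the walk, which proves the claim.

\medskip
Put $K=\lceil12n/\eps\rceil+1$. Call an index $t$ \emph{interior} if $\lambda_{v_t}+K\leq z_t\leq\mu_{v_t}-K$. For $\lambda_v<z<\mu_v$ define
\[L_v(z)=\frac{z-\lambda_v}{\mu_v-z},\]
which is positive and strictly increasing in $z$.

\medskip\noindent{\bf Claim 2.} If $t-1$ and $t$ are interior, then $L_{v_t}(z_t)\leq\frac{K+1}{K-1}L_{v_{t-1}}(z_{t-1})$. If the arc between them is an original arc that is not aligned, then the right-hand side can be divided by $1+\eps$.

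Write $v,w,z$ for $v_{t-1},v_t,z_{t-1}$, and let $y=gz+\beta$, so that $z_t-1<y\leq z_t$. Since $t$ is interior, we have $\lambda_w<y<\mu_w$ and $L_w(z_t)\leq\frac{K+1}{K-1}L_w(y)$. Both $\lambda$ and $\mu$ satisfy the arc, so
\[r:=\frac{y-\lambda_w}{g(z-\lambda_v)}\leq1\qquad\text{and}\qquad r':=\frac{\mu_w-y}{g(\mu_v-z)}\geq1 .\]
The number $\theta=(\mu_w-\lambda_w)/(g(\mu_v-\lambda_v))$ is a weighted average of $r$ and $r'$. Therefore
\[L_w(y)/L_v(z)=r/r'\leq\min(\theta,1/\theta)\leq1 .\]
Step~3 ensures that $W/(1+\eps)\leq\mu-\lambda\leq W$. Moreover, $W_v$ and $W_w$ are positive because both indices are interior. So if the arc is not aligned, then $\min(\theta,1/\theta)<1/(1+\eps)$. This proves the claim.

\medskip
Suppose now that $3n+1$ consecutive indices are interior. Looking at every third of them, we find $s<t$ with $v_s=v_t$ and $3\leq t-s\leq3n$. The closed walk between them does not consist of shortcuts only, by Claim~1. A closed walk of shortcuts and aligned arcs stays in one component, and thus consists of shortcuts only. So our closed walk contains an original arc that is not aligned. By Claim~2,
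\[\frac{L_{v_s}(z_t)}{L_{v_s}(z_s)}\;\leq\;\Big(\frac{K+1}{K-1}\Big)^{3n}\frac1{1+\eps}\;\leq\;\frac{e^{\eps/2}}{1+\eps}\;<\;1 .\]
This contradicts $z_t>z_s$. Since the pairs $(v_t,z_t)$ are distinct, at most $2nK$ indices are not interior. We conclude that $T\leq(3n+1)(2nK+1)$.
\end{proof}

\begin{corollary}\label{cor:harmonic}
Let $G$ be harmonic. The least-solution problem for rules with one input and gains in $G$ can be solved in polynomial time.
\end{corollary}
\begin{proof}
Take $c$ from Theorem~\ref{thm:baker} and let $\eps=(2n)^{-c-1}$. If the gain $\pi$ of a simple cycle lies in the range in $(*)$, then $|\ln\pi|\leq2n\eps=(2n)^{-c}$, so $\pi=1$. As $G$ is harmonic, $(*)$ holds.
\end{proof}

\subsection{Two Variables with Arbitrary Signs}

We reduce condition~4 to the harmonic case. The reduction combines the doubling of variables from~\cite{HMNT} with the halving search of Bar-Yehuda and Rawitz~\cite{BYR}.

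\begin{proposition}\label{prop:two}
If $\A$ satisfies condition~4 of Theorem~\ref{thm:main}, then $\ILP(\A)$ is in P.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:NP}, we look for a solution in a box $Q_0$ that incorporates the bounds and the inequalities of length one. A \emph{literal} is a variable or its negative. Each remaining inequality has the form $as+bt\geq c$ with literals $s,t$ and $a,b>0$. For a box $Q\subseteq Q_0$, let $z_s$ be the minimum of the literal $s$ on $Q$. Call $Q$ \emph{closed} if for each such inequality
\begin{equation}\label{eq:closed}
az_s\geq bz_{-t}+c\qquad\text{and}\qquad bz_t\geq az_{-s}+c .
\end{equation}
A box that consists of one point is closed if and only if this point is a solution.

The conditions~\eqref{eq:closed} are rules in the unknowns $z_s$, with one input and gains in a fixed finite subset of $q^\Z$. So we can find a closed box inside a given box $Q$, if there is one, as follows. Let each $z_s$ range over the values of $s$ on $Q$, compute the least solution of~\eqref{eq:closed} by Corollary~\ref{cor:harmonic}, and check that $z_s\leq-z_{-s}$ for all $s$.

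If the instance has a solution $x$, then every closed box $Q$ contains a solution. To see this, move each coordinate of $x$ to the nearest value allowed by $Q$, and consider an inequality $as+bt\geq c$. If neither literal decreases, it still holds. If, say, $t$ decreases, then its new value is $-z_{-t}$, and the new value of $s$ is at least $z_s$. So the inequality holds by~\eqref{eq:closed}.

The algorithm finds a closed box inside $Q_0$. As long as the current box has more than one point, it halves a nontrivial side and finds a closed box inside one of the two halves. It rejects when no closed box is found. If the instance is satisfiable, one of the halves contains a solution, and hence a closed box. After polynomially many steps the box is a single point, which is a solution.
\end{proof}

\section{The Classification}\label{sect:class}

We now prove hardness in all remaining cases. There are three sources of hardness.

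\subsection{The Boolean Case}

The first source is the familiar one from Boolean satisfiability; compare~\cite{KM}.

\begin{proposition}\label{prop:bool}
If neither $\A$ nor $-\A$ is Horn, and $\A$ has a row of length at least three, then unary $\ILP(\A)$ is NP-hard.
\end{proposition}
\begin{proof}
Restrict all variables to $\{0,1\}$. If the right-hand side of an inequality is one more than the minimum of its left-hand side, then it excludes exactly one assignment. It thus expresses a clause whose signs are those of the row. Setting surplus variables to $0$, we obtain $x\vee y$ from a row with two positive entries, $\neg x\vee\neg y$ from a row with two negative entries, and some clause of length three. The first two clauses define negation, so we can express every instance of 3-SAT.
\end{proof}

\subsection{The Non-Harmonic Case}

For $p>q>1$, the map $x\mapsto\lfloor px/q\rfloor$ is injective, and its iterates reveal arbitrarily many independent residues of $x$. The latter fact is known from the study of the $3x+1$ problem~\cite{Terras}. Injectivity allows us to carry one extra bit along the iteration without losing monotonicity.

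\begin{proposition}\label{prop:nonharmonic}
If the gains $p/q$ and $q/p$ are available for coprime integers $p>q>1$, then unary $\ILP(\A)$ is NP-hard.
\end{proposition}
\begin{proof}
The gain $1$ is available by Lemma~\ref{lem:closure}. So we can use difference constraints and the equation $qy=px$. This equation defines the set $q\Z$ by projection, and hence also the relation
\[\Lambda=\{(u,v):qv=pu,\ v\in q\Z\}=\{(q^2k,pqk):k\in\Z\}.\]

Let $\Phi\colon\Z\to\Z$ be nondecreasing with $\Phi(X+q^2)=\Phi(X)+pq$. Then the graph of $\Phi$ is pp-definable. Indeed, as $r$ ranges over $\{0,\dots,q^2-1\}$, we have
\begin{align*}
Y\geq\Phi(X)&\iff\textstyle\bigwedge_r\exists(u,v)\in\Lambda\ \big(u+r>X-q^2\ \wedge\ Y\geq v+\Phi(r)\big),\\
Y\leq\Phi(X)&\iff\textstyle\bigwedge_r\exists(u,v)\in\Lambda\ \big(u+r<X+q^2\ \wedge\ Y\leq v+\Phi(r)\big).
\end{align*}
Here $v+\Phi(r)=\Phi(u+r)$. The first line says that $Y\geq\Phi(X')$ for all $X'$ in $(X-q^2,X]$, and the second that $Y\leq\Phi(X')$ for all $X'$ in $[X,X+q^2)$.

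Let $T(x)=\lfloor px/q\rfloor$. This map is strictly increasing, and $T(x+q)=T(x)+p$. For $j\leq i$ it follows that $T^j(x+q^it)=T^j(x)+p^jq^{i-j}t$. Since $p$ and $q$ are coprime, a suitable $t$ gives $T^i(x+q^it)$ any prescribed residue modulo $q$, without changing the residues for $j<i$. By induction, every sequence of $n$ residues occurs as $x,T(x),\dots,T^{n-1}(x)$ modulo $q$ for some $x$.

For a set $D$ of residues modulo $q$, and for $x\in\Z$ and $0\leq s<q$, define
\[\Phi_D(qx+s)=\begin{cases}qT(x)+1&\text{if $s>0$ or $(x\bmod q)\in D$,}\\ qT(x)&\text{otherwise.}\end{cases}\]
This function is nondecreasing because $T$ is strictly increasing, and $\Phi_D(X+q^2)=\Phi_D(X)+pq$. So its graph is pp-definable. There are only finitely many sets $D$.

We reduce from SAT with variables $\xi_0,\dots,\xi_{n-1}$. An integer $x$ encodes the assignment in which $\xi_i$ is true if and only if $q$ does not divide $T^i(x)$; every assignment is encoded by some $x$. Take one variable $X_0$ and require $X_0\in q\Z$, say $X_0=qx$. For each clause, take new variables $X_1,\dots,X_n$ and require $X_{i+1}=\Phi_{D_i}(X_i)$. Here $D_i$ contains the residue $0$ if $\neg\xi_i$ occurs in the clause, and all nonzero residues if $\xi_i$ occurs in it. Then $X_n=qT^n(x)+1$ if the encoded assignment satisfies the clause, and $X_n=qT^n(x)$ otherwise. We finally require $X_n\in q\Z+1$. The resulting system is satisfiable if and only if the formula is, and its right-hand sides are bounded by a constant.
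\end{proof}

\subsection{The Branching Case}

In the remaining case there may be no cycle of gain $1$ at all. We approximate arbitrary gains to exponential precision instead, using greedy expansions in a non-integer base~\cite{Renyi}.

\begin{proposition}\label{prop:branching}
Suppose that a pair of gains, a gain $g_+>1$, and a gain $g_-<1$ are available. Then unary $\ILP(\A)$ is NP-hard.
\end{proposition}
\begin{proof}
\emph{Step 1: some pair $(\rho,c)$ with $\frac12\leq\rho<1$ and $c\leq\frac12$ is available.}
We use Lemma~\ref{lem:closure} repeatedly. If $(g,g')$ is available, then so are $g$, $g'$, and $(gg',gg')$. Substituting the last pair into itself gives a tuple of more than $\lceil1/g_-\rceil$ equal gains. We multiply them by $g_+$ until their common value exceeds $\frac12$, and then by $g_-$ until it is at most $\frac12$. The resulting value $c$ satisfies $g_-/2<c\leq\frac12$. Let $k$ be least with $kc\geq\frac12$. Then $k\leq\lceil1/g_-\rceil$ and $\rho:=kc<1$. Adding $k$ entries, keeping one more, and deleting the others gives $(\rho,c)$.

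\medskip\noindent
\emph{Step 2: simulating an arbitrary rule.}
Given integers $a,b\geq1$ and $e$ in unary, and $R\geq1$ in binary, we construct in polynomial time a pp-formula $\psi(x,y)$, with numbers in unary, such that for all integers $x\geq0$ and $y$:
\begin{itemize}
\item if $\psi(x,y)$ holds, then $by\geq ax+e$;
\item if $by\geq ax+e$ and $x\leq R$, then $\psi(x,y)$ holds.
\end{itemize}
Put $\eta=1/(4bR)$ and $\gamma=a/b+\eta$. Let $l\geq1$ be least with $2g_-^l/(1-\rho)\leq1/(4b)$, and let $j\geq1$ be least with $\gamma\leq cM$, where $M=g_+^jg_-^l$. Both $l$ and $j$ are $O(\log(a+b))$.

Let $\theta_0=\gamma/(cM)\leq1$. Define $\delta_i=1$ if $\theta_i\geq1$ and $\delta_i=0$ otherwise, and let $\theta_{i+1}=(\theta_i-\delta_i)/\rho$. Since $\rho\geq\frac12$, all $\theta_i$ lie in $[0,1/(1-\rho)]$. Let $r$ be least with $cM\rho^r/(1-\rho)\leq\eta$, so that $r=O(\log(2abR))$, and put $\sigma=c\sum_{i<r}\delta_i\rho^i$. Then $\gamma-M\sigma=cM\rho^r\theta_r$, and hence
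\[a/b\;\leq\; M\sigma\;\leq\; a/b+\eta .\]
Let $\psi(x,y)$ say that there are integers $u,v_0,\dots,v_r$ with
\[u\geq g_+^jx,\qquad v_r\geq0,\qquad v_i\geq\rho v_{i+1}+\delta_icu\quad(i<r),\qquad y\geq g_-^lv_0+\frac{e-1/2}{b}.\]
By Step~1 and Lemma~\ref{lem:power}, this is a pp-formula of polynomial size, also when its numbers are written in unary.

If $\psi(x,y)$ holds, then $v_0\geq\sigma u$, so $y\geq M\sigma x+(e-\frac12)/b$. As $x\geq0$, we get $by\geq ax+e-\frac12$, and therefore $by\geq ax+e$.

Conversely, suppose that $by\geq ax+e$ and $0\leq x\leq R$. Choose $u,v_r,\dots,v_0$ as small as possible. Each rounding adds less than $1$, and $\sigma\leq1/(1-\rho)$, so
\[v_0\;\leq\;\sigma u+\frac1{1-\rho}\;\leq\;\sigma g_+^jx+\frac2{1-\rho}.\]
Hence $g_-^lv_0\leq ax/b+\eta R+1/(4b)=(ax+\frac12)/b$, and the last inequality of $\psi$ holds.

\medskip\noindent
\emph{Step 3: the reduction.}
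We use the encoding of 3-SAT by simultaneous incongruences due to Stockmeyer and Meyer~\cite{SM}. Let $p_1,\dots,p_n$ be the first $n$ primes, and let $P$ be their product. An integer $t$ encodes the assignment $(t\bmod p_i)_{i\leq n}$. We exclude the residues $2,\dots,p_i-1$ modulo each $p_i$. For each clause that is not a tautology, we exclude the one residue, modulo the product of the primes of its variables, that encodes the falsifying assignment. This gives polynomially many conditions $t\not\equiv s\pmod m$, with $0\leq s<m$, where $m$ divides $P$ and is polynomially bounded. They have a common solution if and only if the formula is satisfiable.

The condition $t\not\equiv s\pmod m$ holds if and only if there is an integer $k$ with
\[t\geq mk+s+1\qquad\text{and}\qquad mk\geq t-s-m+1 .\]
We add the bounds $t\geq0$ and $k\geq0$, and replace these inequalities by the formulas of Step~2 with $R=2P$. Every solution of the new system solves the incongruences. Conversely, if the incongruences have a solution, then they have one with $P\leq t<2P$. The corresponding integers $k$ lie between $0$ and $2P$, so the new system is satisfiable.
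\end{proof}

\subsection{Concluding the Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under conditions~1, 2, and~3, the problem reduces to a least-solution problem as explained in Section~\ref{sect:least}. It is then in P by Proposition~\ref{prop:expanding}, Proposition~\ref{prop:averaging}, and Corollary~\ref{cor:harmonic}, respectively. Condition~4 is covered by Proposition~\ref{prop:two}.

Suppose that neither $\A$ nor $-\A$ satisfies one of the conditions. By Proposition~\ref{prop:NP}, it suffices to prove that unary $\ILP(\A)$ is NP-hard.

Assume first that $\A$ or $-\A$ is Horn; by symmetry we may assume that $\A$ is. Since conditions~1 and~2 fail, Lemma~\ref{lem:closure} shows that a gain below $1$ and a gain above $1$ are available. If some rule has at least two inputs, then Proposition~\ref{prop:branching} applies. Otherwise the set of gains is not harmonic, since condition~3 fails. By Lemmas~\ref{lem:group} and~\ref{lem:closure}, Proposition~\ref{prop:nonharmonic} applies.

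Now assume that neither $\A$ nor $-\A$ is Horn. By Proposition~\ref{prop:bool}, we may assume that all rows have length at most two. There is a row with two positive entries and a row with two negative entries. Let $\sigma$ and $\tau$ be the ratios of the entries of any two such rows, each taken in either order. Then the forms $y+\sigma z$ and $-z-\tau x$ are available. Eliminating $z$ by Lemma~\ref{lem:elim} shows that the gain $\sigma\tau$ is available. The same holds for $\sigma^{\pm1}\tau^{\pm1}$.

Let $U$ be the group of all $g$ such that both $g$ and $1/g$ are available. It contains $\sigma\tau$ and $\sigma/\tau$, and hence $\sigma^2$ and $\tau^2$. Let $g$ be the gain of a row with entries of opposite signs. Eliminating $z$ and $z'$ from the forms $-z-\tau x$, $z-gz'$, and $y+\sigma z'$ shows that $\sigma\tau/g$ is available. So $1/g$ is available, and $g\in U$. Thus $(a_1/a_2)^2\in U$ for all rows $(a_1,a_2)$ of $\A$.

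If $U\subseteq q^\Z$ for an integer $q$ that is not a square, then all ratios $|a_1/a_2|$ lie in $q^\Z$, and condition~4 holds, contrary to our assumption. By Lemma~\ref{lem:group}, Proposition~\ref{prop:nonharmonic} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Equalities and $\suc$-constraints can be eliminated by substitution, and $x=0$ is a pair of bounds. So $\Csp(\Gamma)$ reduces to $\ILP(\A)$.

Conversely, chains of $\suc$ let us shift the arguments of a relation by integers given in unary. By B\'ezout's identity, this changes the right-hand side by an arbitrary multiple of the greatest common divisor of the row, and so yields every inequality with that row. In the hard cases, $\A$ has both a positive and a negative entry, since otherwise $\A$ or $-\A$ would satisfy condition~1. Setting all other arguments to $0$ therefore gives lower and upper bounds. So unary $\ILP(\A)$ reduces to $\Csp(\Gamma)$.
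\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nobounds}]
If $\A$ has a row with positive sum and a row with negative sum, then identifying all variables of these rows defines all bounds, and the problem is equivalent to $\ILP(\A)$.

Otherwise we may assume that all row sums are nonnegative. Let $\A_0$ consist of the rows with sum zero. Adding a large constant to all variables preserves the inequalities from $\A_0$ and satisfies all others, so the others can be discarded. If $\A_0$ is empty, the problem is trivial. If not, a row of $\A_0$ defines $x\geq y+c$ by identifying the variables with coefficients of equal sign. Since these inequalities are invariant under translation, bounds can be expressed relative to one extra variable. The problem is then equivalent to $\ILP(\A_0)$.
\end{proof}

\subsection{Adding Equations}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Suppose first that $\E$ has a row $(e_1,e_2,e_3,\dots)$ of length at least three. We reduce from positive 1-in-3-SAT, which is NP-complete~\cite{Schaefer}. Let $L$ be the least common multiple of $|e_1|,|e_2|,|e_3|$. For each Boolean variable $z$, take integer variables $z_i^+,z_i^-$ for $i\leq3$, and the equations $e_iz_i^++e_jz_j^-=0$ for all $i\neq j$. These are obtained by setting the other arguments to $0$. They say exactly that all $e_iz_i^+$ and all $-e_iz_i^-$ are equal to one multiple of $L$. Bounds on $z_1^+$ restrict this multiple to $\{0,L\}$. A clause on $x,y,z$ becomes $e_1x_1^++e_2y_2^++e_3z_3^+=L$.

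So let all rows of $\E$ have length at most two. Equations of length one can be replaced by bounds. Let $E$ be the set of the numbers $-e_1/e_2$ and $-e_2/e_1$ for $(e_1,e_2)\in\E$. The equations of an instance split its variables into connected components. The integer solutions of one component form the empty set, a point, or a line $x_v=m_vt+c_v$ with $t\in\Z$. In the last case each $m_v/m_w$ is a product of fewer than $n$ elements of $E$. By \emph{contracting} we mean substituting these parametrizations.

Let $\A_k$ be the set of rows obtained from $\A$ by multiplying each entry by a product of at most $k$ elements of $E$ and clearing denominators. Then $\ILP(\A_k)$ reduces to $\ILP(\A,\E)$. Indeed, the integers $x$ for which all these products times $x$ are integers form a group $M\Z$ with $M\geq1$. A fixed tree of equations forces $x\in M\Z$ and provides variables for all these multiples of $x$. It remains to multiply all right-hand sides by $M$. We may therefore assume that for each $k$, one of $\A_k$ and $-\A_k$ satisfies a condition of Theorem~\ref{thm:main}, and that Propositions~\ref{prop:nonharmonic} and~\ref{prop:branching} do not apply to $\A_k$. We show that $\ILP(\A,\E)$ is then in P.

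If all rows of $\A$ have length one, then only bounds remain after contracting. If $E\subseteq\{1,-1\}$, then contracting gives an instance of $\ILP(\A_1)$. So assume that $\A$ has a row of length at least two, and that $|r|\neq1$ for some $r\in E$.

If neither $\A_1$ nor $-\A_1$ is Horn, then $\A_1$ satisfies condition~4 for some $q$. It follows that $|r|\in q^\Z$ for all $r\in E$. Writing each equation as two inequalities, we can apply Proposition~\ref{prop:two}.

Otherwise, by symmetry, $\A_1$ is Horn. Then all elements of $E$ are positive, and we can take all $m_v$ to be positive. If $\A$ has no rule, then only bounds and tests remain after contracting, and the problem is in P. If $\A$ has a rule, then for large $k$ the set $\A_k$ has gains above $1$ and gains below $1$. As Proposition~\ref{prop:branching} does not apply, every rule has one input. Let $G$ be the set of gains of $\A$. There are two cases.
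\begin{itemize}
\item No product of elements of $G\cup E$ that has a factor from $G$ equals $1$. After contracting, the gain of each simple cycle is such a product, with at most $n^2$ factors. By Theorem~\ref{thm:baker}, property $(*)$ holds vacuously for some $\eps$ with $1/\eps$ polynomial in $n$. So Proposition~\ref{prop:cycles} applies.
\item Some such product equals $1$. If $G\cup E$ were not harmonic, then by Lemma~\ref{lem:group} some $p/q$ and $q/p$, with coprime $p>q>1$, would be products of elements of $G\cup E$. Multiplying by the given product, we can make both contain a factor from $G$. Both are then products of gains of $\A_k$ for some $k$, and Proposition~\ref{prop:nonharmonic} would apply. Hence $G\cup E$ is harmonic. We write each equation as two rules and apply Corollary~\ref{cor:harmonic}.\qedhere
\end{itemize}
\end{proof}

\section{Open Problems and Future Work}\label{sect:open}

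We have classified the feasibility problem of integer programming for every finite set of coefficient vectors. Our theorem does not cover all languages that are definable in Presburger arithmetic, nor all first-order reducts of $(\Z;\suc,0)$, for which a classification was asked in~\cite{BMM}. We close with three questions that are closer to the present work.

\begin{itemize}
\item Does Corollary~\ref{cor:finite} have an analogue for finite sets of inequalities without $\suc$ and $0$? Lemma~\ref{lem:elim} needs shifted copies of an inequality, and these need not be definable when the right-hand sides are fixed.
\item What happens when disjunctions are allowed? The proof of Proposition~\ref{prop:cycles} uses that the real solutions are closed under both minimum and maximum. This fails for $x\geq\min(y,z)$, and we do not know the complexity of this constraint together with the gains $2$ and $\frac13$.
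\item The exponent of the running time in Corollary~\ref{cor:harmonic} depends on $G$ through the constant in Theorem~\ref{thm:baker}. Is there an algorithm whose exponent is the same for all harmonic sets?
\end{itemize}

\end{document}
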